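# TWISTOR BUNDLES, EINSTEIN EQUATIONS AND THE TIDAL MATRIX OF A NULL DIRECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nurowski's theorem that the self-duality and Einstein–Weyl equations of a 4-dimensional Weyl geometry are encoded in natural 1-forms on the fibre product $\mathcal{PP}'$ of its two twistor bundles. A point of $\mathcal{PP}'$ is a complex null direction, and each encoding equation says that one entry of the $2\times2$ tidal matrix of this direction vanishes. The proof rests on the Leibniz rule and the first Bianchi identity. It needs no connection coefficients, no spinors and no decomposition of the curvature of the Weyl connection, and it covers complex-valued metrics. The integrability conditions of the natural almost hermitian and optical structures follow in all three real signatures.

## 1 Introduction

Since the work of Sachs [12], relativists have probed curvature with thin beams of light. Such a beam feels only a symmetric $2\times2$ matrix, the tidal matrix of its direction. The trace of this matrix is a Ricci term, which focuses the beam. Its trace-free part is a Weyl term, which shears it. We show that the same matrix accounts for the twistor encoding of the Einstein equations.

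Penrose [11] and Atiyah, Hitchin and Singer [1] expressed half conformal flatness as an integrability condition on a twistor bundle. Nurowski [8] brought in the Ricci tensor by passing to the fibre product $\mathcal{PP}'$ of the two twistor bundles. For any Weyl geometry, real or complex-valued, he found one equation on $\mathcal{PP}'$ equivalent to anti-self-duality and another equivalent to the Einstein–Weyl equations. He also found a distribution that is integrable exactly when both hold.

His proof computes the differentials of the natural forms in a null tetrad and compares them with tables of curvature components. The Lorentzian computation appears again in [9]. For real metric connections a second route goes through the Nijenhuis tensor [10, 2], and Deschamps [4] and Davidov [3] follow it on products of twistor bundles. A third route differentiates the connection form in spinor notation [1, 6]. All three end by inserting the splitting of the curvature into irreducible parts [13]. For a Weyl connection this splitting has extra terms and must first be worked out.

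We avoid that step. The equations of [8] test a single curvature 2-form on the two totally null planes through a null vector. The resulting numbers are entries of the tidal matrix, and they can be identified directly.

The theorems are Nurowski's, and the separate ingredients have precedents. Lemma 2.1 is the familiar Ricci focusing identity, here for a Weyl connection and a complex direction. Lemma 2.2 is a fragment of [13]. Formula (9) is the vector form of the spinor identity used in [1, 6]. That the Atiyah–Hitchin–Singer structure does not depend on the Weyl connection is known from [5] and [8]. Our contribution is a proof that needs only these few facts, each established in a few lines. A related use of tidal curvature on bundles of null directions is made in [7].

Section 2 fixes notation and proves two algebraic lemmas. Section 3 defines the natural forms on $\mathcal{PP}'$ and differentiates them. Section 4 proves the encoding theorem (Theorems 4.1 and 4.2), which contains the results of Section 6 of [8]. Section 5 draws the consequences for real geometries. Theorem numbers of [8] refer to its arXiv version.

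## 2 Weyl geometry

### 2.1 Definitions

Let $\mathcal M$ be a real 4-manifold and $V$ its complexified tangent bundle. A Weyl geometry consists of a nondegenerate symmetric complex bilinear form $g$ on $V$ and a complex 1-form $A$. Its connection $\nabla$ is the torsion-free connection with $\nabla g=-A\otimes g$. In terms of the Levi-Civita connection $\nabla^0$,

$$\nabla_ua=\nabla^0_ua+\tfrac12\big(A(u)a+A(a)u-g(u,a)A^\sharp\big).\tag{1}$$

Put $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $R(u,v,a,b)=g(R(u,v)a,b)$. We use two properties of $R$. One is the first Bianchi identity. The other comes from applying $R(u,v)$ to $g$:

$$R(u,v)a+R(v,a)u+R(a,u)v=0,\tag{2}$$

$$R(u,v,a,b)+R(u,v,b,a)=dA(u,v)\,g(a,b).\tag{3}$$

Let $\mathrm{Ric}(v,a)=\operatorname{tr}(u\mapsto R(u,v)a)$. The *Einstein–Weyl equations* say that the symmetric part of $\mathrm{Ric}$ is a multiple of $g$.

Let $W$ be the Weyl tensor of $g$. It has the symmetries of a Riemann tensor and zero Ricci contraction. It differs from the curvature $R^0$ of $\nabla^0$ by terms each of which contains $g$ evaluated on two of the four arguments.

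We fix an orientation, meaning a volume form whose Hodge star is an involution on bivectors. Its eigenspaces are $B_+$ and $B_-$. Regard $W$ as a symmetric bilinear form on bivectors. The geometry is *anti-self-dual* if $W(B_+,\cdot)=0$ and *self-dual* if $W(B_-,\cdot)=0$. Reversing the orientation interchanges these notions, and interchanges the primed and unprimed objects below.

### 2.2 Curvature along a null direction

We recall the standard linear algebra of totally null 2-planes. Such a plane $s$ satisfies $s^\perp=s$. Its bivector lies in $B_+$ or in $B_-$, and $s$ is accordingly called an $\alpha$-plane or a $\beta$-plane. These bivectors are exactly the nonzero null elements of $B_\pm$, so they span $B_\pm$. An $\alpha$-plane $s$ and a $\beta$-plane $s'$ meet in a null line, and every null line comes from exactly one such pair.

Given $(s,s')$, choose vectors with

$$s=\langle X,Y\rangle,\qquad s'=\langle X,Y'\rangle,\qquad g(Y,Y')=1.\tag{4}$$

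The normalization is possible because the 3-space $s+s'=X^\perp$ is not totally null. The *tidal matrix* of $X$ is the matrix of $R(\cdot,X,X,\cdot)$ on $Y,Y'$.

A quadratic form $q$ that vanishes on the null cone of a complex metric is a multiple of that metric. Indeed, in an orthonormal basis, $0=q(e_j\pm ie_k)=q_{jj}-q_{kk}\pm2iq_{jk}$ for $j\ne k$. In particular,

$$\text{the Einstein–Weyl equations hold}\iff \mathrm{Ric}(X,X)=0\ \text{ for every null }X.\tag{5}$$

**Lemma 2.1.** *$R(Y',X,X,Y)=R(Y,X,X,Y')=\tfrac12\mathrm{Ric}(X,X)$.*

*Proof.* The map $u\mapsto R(u,X)X$ kills $X$, and by (3) it takes values in $X^\perp=\langle X,Y,Y'\rangle$. Its trace is therefore

$$\mathrm{Ric}(X,X)=R(Y,X,X,Y')+R(Y',X,X,Y).$$

By (2),

$$R(Y,X,Y',X)+R(X,Y',Y,X)+R(Y',Y,X,X)=0.$$

By (3), these three terms equal $-R(Y,X,X,Y')$, $R(Y',X,X,Y)$ and $0$. ∎

**Lemma 2.2.** *The geometry is anti-self-dual if and only if $W(X,Y,X,Y)=0$ for every $\alpha$-plane $\langle X,Y\rangle$.*

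*Proof.* Necessity is clear. The proof of Lemma 2.1 applies to $W$ and gives $W(X\wedge Y,X\wedge Y')=0$ for all $(s,s')$. Hence $W(B_+,B_-)=0$.

If $W$ vanishes on the null cone of $B_+$, it is $c$ times the metric there. View $W$ as an operator on bivectors. Then $\operatorname{tr}W$ is a multiple of its scalar contraction. In an orthonormal basis $\operatorname{tr}(*W)$ is a multiple of the Bianchi sum $W_{1234}+W_{1342}+W_{1423}$. Both vanish, so $3c=\tfrac12\operatorname{tr}\big((1+*)W\big)=0$. ∎

## 3 Natural forms on the twistor bundles

### 3.1 Definitions

Let $\mathcal P$ and $\mathcal P'$ be the bundles of $\alpha$-planes and $\beta$-planes, and let $\Pi:\mathcal{PP}'\to\mathcal M$ be their fibre product. Parallel transport by $\nabla$ preserves each family of planes, so these bundles have horizontal spaces.

Pull $V,g,A,\nabla$ back to $\mathcal{PP}'$, and regard $\theta=\Pi_*$ as a $V$-valued 1-form. Since $\nabla$ has no torsion, the covariant exterior derivative of $\theta$ is zero. Choose local sections $X,Y,Y'$ satisfying (4) at each point $(s,s')$, and put

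$$\Lambda=g(X,\theta),\qquad F=g(Y,\theta),\qquad F'=g(Y',\theta),$$

$$E=g(\nabla X,Y),\qquad E'=g(\nabla X,Y').\tag{6}$$

These are the forms of [8], up to the rescalings and additions of multiples of $\Lambda$ allowed there.

*1) The forms $\Lambda,F,F'$.* They vanish on vertical vectors. On the horizontal space, $\Lambda$ annihilates $s+s'$, the pair $(\Lambda,F)$ annihilates $s$, and $(\Lambda,F')$ annihilates $s'$.

*2) The spin connection forms $E,E'$.* For sections $a,b$ of $s$, the expression $g(\nabla a,b)$ is skew and linear over functions, because $g(a,b)=0$. A change of basis of $s$ therefore only rescales $E$, and up to scale $E$ comes from $\mathcal P$. It kills horizontal vectors, along which $s$ is parallel.

A fibre of $\mathcal P$ is parametrized by $s=\langle k-zm,\ p-zn\rangle$, where the only nonzero products in the tetrad are $g(m,p)=-g(n,k)=\frac12$. In this basis $E$ restricts to $-\frac12dz$ on the fibre. These properties are the definition of $E$ in [8]. Likewise $E'$ restricts to a nonzero multiple of $dz'$, where $s'=\langle k-z'p,\ m-z'n\rangle$.

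It follows that $\Lambda,F,F',E,\bar E,E',\bar E'$ are linearly independent.

*3) Totally null bundles.* Let $\mathcal N_{FEE'}$ be the common kernel of $\Lambda,F,E,E'$. Replacing $F$ by $F'$, $E$ by $\bar E$ or $E'$ by $\bar E'$ gives eight bundles of rank 4, labelled in the same way. They are totally null for all the metrics $\Pi^*g+|h|^2E\bar E+|h'|^2E'\bar E'$, where $h,h'$ are nowhere zero functions.

A bundle is *integrable* if its sections are closed under Lie brackets. By Cartan's formula, this holds exactly when the differentials of its defining forms vanish on it.

### 3.2 Differentials

Let $\Omega$ be the 2-form on $\mathcal{PP}'$ given by $\Omega(\xi,\zeta)=R(\theta\xi,\theta\zeta,X,Y)$. Define $\Omega'$ in the same way with $Y'$ in place of $Y$. We also regard them as 2-forms on $V$.

**Lemma 3.1.** *The following congruences and their primed versions hold:*

$$d\Lambda\equiv E\wedge F'+E'\wedge F\pmod{\Lambda},\tag{7}$$

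$$d\Lambda\equiv dF\equiv0\pmod{\Lambda,F,E},\tag{8}$$

$$dE\equiv\Omega\pmod E.\tag{9}$$

*Proof.* With wedge products understood inside $g$, the Leibniz rule gives

$$d\Lambda=-A\wedge\Lambda+g(\nabla X,\theta),\qquad dF=-A\wedge F+g(\nabla Y,\theta),$$

$$dE=-A\wedge E+\Omega-g(\nabla X,\nabla Y).$$

Since $X$ is null, $\nabla X$ takes values in $X^\perp$. Thus $\nabla X=\mu X+E'\,Y+E\,Y'$ for some 1-form $\mu$, which gives (7).

Next, $g(\nabla X,X)=g(\nabla Y,Y)=0$ and $g(\nabla X,Y)=-g(\nabla Y,X)=E$. So on $\ker E$ both $\nabla X$ and $\nabla Y$ take values in $s^\perp=s$. On this kernel, therefore, $g(\nabla X,\nabla Y)=0$, which gives (9). On the same kernel $g(\nabla X,\theta)$ and $g(\nabla Y,\theta)$ lie in the ideal generated by $\Lambda$ and $F$, which gives (8). ∎

## 4 Self-duality and the Einstein–Weyl equations on $\mathcal{PP}'$

**Theorem 4.1** ([8], Lemmas 6.1, 6.2 and Theorems 6.1, 6.2). *Let $(g,A)$ be a Weyl geometry on $\mathcal M$, possibly complex-valued.*

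1. *The equations $d\Lambda\wedge\Lambda\wedge F\wedge E=0$ and $dF\wedge\Lambda\wedge F\wedge E=0$ always hold.*
2. *The form $dE\wedge\Lambda\wedge F'\wedge E$ vanishes identically if and only if the Einstein–Weyl equations hold.*
3. *The form $dE\wedge\Lambda\wedge F\wedge E$ vanishes identically if and only if the geometry is anti-self-dual.*

*The same is true with $F\leftrightarrow F'$, $E\leftrightarrow E'$ and with "self-dual" in place of "anti-self-dual".*

*Proof.* Part 1 is (8). For the other parts, recall that the wedge product of a 2-form with independent 1-forms is zero exactly when the 2-form vanishes on their common kernel.

For part 2, $\theta$ maps the kernel of $(\Lambda,F',E)$ onto $s'$. By (9), the equation at $(s,s')$ says that $\Omega(X,Y')=0$. By Lemma 2.1,

$$\Omega(X,Y')=R(X,Y',X,Y)=-\tfrac12\mathrm{Ric}(X,X).\tag{10}$$

Every null direction occurs as $s\cap s'$, so (5) proves part 2.

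For part 3, $\theta$ maps the kernel of $(\Lambda,F,E)$ onto $s$, and the equation says that $\Omega(X,Y)=0$. Let $E^0=g(\nabla^0X,Y)$. By (1),

$$E=E^0+\tfrac12\big(A(X)F-A(Y)\Lambda\big).$$

So $(\Lambda,F,E^0)$ has the same kernel, and by (8) the forms $dE$ and $dE^0$ agree on it. Applying (9) to both connections, we get

$$\Omega(X,Y)=R^0(X,Y,X,Y)=W(X,Y,X,Y).\tag{11}$$

The last equality holds because $g$ vanishes on $s$. Lemma 2.2 now proves part 3. The primed statements follow by reversing the orientation. ∎

**Theorem 4.2** ([8], Corollary 6.1, Theorem 6.3 and the discussion following it).

1. *$\mathcal N_{FEE'}$ is integrable if and only if the geometry is anti-self-dual and satisfies the Einstein–Weyl equations.*
2. *$\mathcal N_{FE\bar E'}$ is integrable if and only if the geometry is anti-self-dual and $\Omega'$ vanishes on $\bar s$ at every point $(s,s')$.*
3. *$\mathcal N_{F\bar EE'}$ and $\mathcal N_{F\bar E\bar E'}$ are never integrable.*

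*The primed statements hold for $\mathcal N_{F'EE'}$, $\mathcal N_{F'\bar EE'}$, $\mathcal N_{F'E\bar E'}$ and $\mathcal N_{F'\bar E\bar E'}$.*

*Proof.* On the bundles in parts 1 and 2, $d\Lambda$ and $dF$ vanish by (8). The map $\theta$ sends each of these bundles onto $s$. By (9), the remaining conditions are $\Omega|_s=0$, together with $\Omega'|_s=0$ in part 1 and $\overline{\Omega'}|_s=0$ in part 2.

By (11) and Lemma 2.2, the first condition is anti-self-duality. By the primed version of (10) and by (5), the second is equivalent to the Einstein–Weyl equations. The third is the same as $\Omega'|_{\bar s}=0$.

On the bundles in part 3, (7) shows that $d\Lambda$ restricts to $E\wedge F'\neq0$. ∎

On $\mathcal P$, let $\mathcal N_E$ and $\mathcal N_{\bar E}$ be the rank 3 bundles whose preimages in $\mathcal{PP}'$ are the kernels of $(\Lambda,F,E)$ and $(\Lambda,F,\bar E)$. A bundle is integrable exactly when its preimage under a surjective submersion is. Theorem 4.1 and (7) therefore give the following.

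**Corollary 4.1** ([8], Theorems 6.4–6.6). *$\mathcal N_E$ is integrable if and only if the geometry is anti-self-dual, and $\mathcal N_{\bar E}$ is never integrable. The primed statements hold on $\mathcal P'$.*

## 5 Real structures

Now let $g$ and $A$ be real. If $\mathcal N$ is one of the four bundles labelled by $F$, then $\mathcal N\cap\bar{\mathcal N}$ is the horizontal lift of $s\cap\bar s$. For the other four, replace $s$ by $s'$.

### 5.1 Euclidean and neutral signature

Here the Hodge star is real, so conjugation permutes the $\alpha$-planes and permutes the $\beta$-planes. Where $\mathcal N\cap\bar{\mathcal N}=0$, the bundle $\mathcal N$ is the $(0,1)$ bundle of an almost hermitian structure $\mathcal J$, to which we give the same label.

In Euclidean signature this holds everywhere. In neutral signature one must remove the points where $s$ (respectively $s'$) is real, a restriction not mentioned in [8]. What remains is open and dense, so by continuity the integrability conditions are unchanged.

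**Theorem 5.1** ([8], Theorems 7.1 and 7.2).

1. *Each of $\mathcal J_{FEE'}$ and $\mathcal J_{FE\bar E'}$ is integrable if and only if the geometry is anti-self-dual and Einstein–Weyl.*
2. *Each of $\mathcal J_{F'EE'}$ and $\mathcal J_{F'\bar EE'}$ is integrable if and only if the geometry is self-dual and Einstein–Weyl.*
3. *The other four structures are never integrable.*
4. *The Einstein–Weyl equations hold if and only if $dE$ has zero $(0,2)$ component with respect to $\mathcal J_{F'EE'}$.*

*Proof.* Up to scale $\Omega'$ depends only on $s'$, and $\bar s$ runs through all $\alpha$-planes as $s$ does. So the conditions in parts 1 and 2 of Theorem 4.2 coincide. This and the rest of Theorem 4.2 prove parts 1–3.

The $(0,2)$ component of $dE$ is its restriction to $\mathcal N_{F'EE'}$. By (9) it vanishes exactly when $\Omega|_{s'}=0$. Now use (10) and (5). ∎

Part 4 is phrased in [8] in terms of all forms $\omega\wedge E+t\,dE$, with $\omega$ a 1-form and $t$ a function. We read that statement as one about their $(0,2)$ components, which equal $t\,(dE)^{0,2}$. The assertions of [8] about the almost hermitian structures on $\mathcal P$ and $\mathcal P'$ are Corollary 4.1.

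### 5.2 Lorentzian signature

Here the Hodge involution is imaginary, so conjugation interchanges $\alpha$-planes and $\beta$-planes. Either kind of self-duality then means $W=0$, that is, conformal flatness.

Each $\mathcal N\cap\bar{\mathcal N}$ is spanned by a real null vector field $\kappa$, so $\mathcal N$ is an almost optical geometry. If $\mathcal N$ is integrable, the flow of $\kappa$ preserves it. It then descends to an integrable CR-structure on the local 7-dimensional space of integral curves of $\kappa$. Conversely, if $\mathcal N$ is the preimage of an integrable CR-structure, it is integrable.

**Theorem 5.2** ([8], Theorem 7.3).

1. *Each of $\mathcal N_{FEE'}$ and $\mathcal N_{F'EE'}$ is integrable if and only if $W=0$ and the Einstein–Weyl equations hold.*
2. *Each of $\mathcal N_{FE\bar E'}$ and $\mathcal N_{F'\bar EE'}$ is integrable if and only if $W=0$, $dA=0$ and $\operatorname{tr}_g\mathrm{Ric}=0$.*
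3. *The other four bundles are never integrable.*

*Proof.* Only part 2 goes beyond Theorem 4.2. By (3), $\rho=R-\frac12dA\otimes g$ is a bilinear form on bivectors, and it agrees with $R$ on pairs of totally null planes. Theorem 4.2, conjugation and (11) show that either bundle is integrable exactly when

$$\rho(B_+,B_+)=\rho(B_-,B_-)=0.\tag{12}$$

Assume (12). Then $W=0$ by (11) and Lemma 2.2. Moreover, $\rho$ is a sum of tensor products of 2-forms of opposite duality. Such forms are orthogonal, and they commute as skew endomorphisms of $V$. Hence the Ricci contraction $r$ of $\rho$ is symmetric and trace-free. We have $\mathrm{Ric}=r-\frac12dA$, while the trace of (2) gives

$$\mathrm{Ric}(v,a)-\mathrm{Ric}(a,v)=-\operatorname{tr}R(v,a)=-2\,dA(v,a).$$

Thus $dA=0$ and $\operatorname{tr}_g\mathrm{Ric}=0$.

Conversely, assume the three conditions. Then $\rho=R$ has the symmetries of a Riemann tensor and zero scalar contraction. By (11) and its primed version, it vanishes on the null cones of $B_\pm$. The second paragraph of the proof of Lemma 2.2 uses only these properties, and it gives (12). ∎

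Finally, embed $\mathcal P$ in $\mathcal{PP}'$ by $s\mapsto(s,\bar s)$, and take $X$ real and $Y'=\bar Y$ along the image. Then $\mathcal P$ is the bundle of real null directions and $F'=\bar F$. By (9) and (10), at each point of $\mathcal P$,

$$dE\wedge\Lambda\wedge\bar F\wedge E=0\iff\mathrm{Ric}(X,X)=0.\tag{13}$$

In a tetrad with $p=\bar m$ and $k,n$ real, the null vector $X=k-zm-z'p+zz'n$ is real for $z'=\bar z$. A polynomial in $z,z'$ that vanishes for $z'=\bar z$ is zero. So, by (5), the equation in (13) holds on all of $\mathcal P$ exactly when the Einstein–Weyl equations hold.

Together with Corollary 4.1 and the remarks on CR-structures above, this recovers Theorems 2.1, 7.4 and 7.5 of [8]. It also gives (13) a geometrical meaning, which was left open there: the Ricci focusing term vanishes along every light ray.

## References

[1] M. F. Atiyah, N. J. Hitchin, I. M. Singer, Self-duality in four-dimensional Riemannian geometry, *Proc. Roy. Soc. London* A **362** (1978) 425–461.

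[2] M. Cahen, S. Gutt, J. Rawnsley, On twistor almost complex structures, arXiv:2010.04780.

[3] J. Davidov, Product twistor spaces and Weyl geometry, *Proc. Amer. Math. Soc.* **148** (2020) 3491–3506; arXiv:1909.00256.

[4] G. Deschamps, Espace de twisteurs des structures complexes généralisées, *Math. Z.* **279** (2015) 703–721.

[5] P. Gauduchon, Structures de Weyl et théorèmes d'annulation sur une variété conforme autoduale, *Ann. Scuola Norm. Sup. Pisa* **18** (1991) 563–629.

[6] Y. Herfray, Pure connection formulation, twistors and the chase for a twistor action for general relativity, arXiv:1610.02343.

[7] J. Holland, G. Sparling, Causal geometries, null geodesics, and gravity, arXiv:1106.5254.

[8] P. Nurowski, Twistor bundles, Einstein equations and real structures, *Class. Quantum Grav.* **14** (1997) A261–A290; arXiv:dg-ga/9610017.

[9] P. Nurowski, L. Hughston, D. Robinson, Extensions of bundles of null directions, arXiv:gr-qc/9810070.

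[10] N. R. O'Brian, J. H. Rawnsley, Twistor spaces, *Ann. Global Anal. Geom.* **3** (1985) 29–58.

[11] R. Penrose, Nonlinear gravitons and curved twistor theory, *Gen. Rel. Grav.* **7** (1976) 31–52.

[12] R. K. Sachs, Gravitational waves in general relativity VI. The outgoing radiation condition, *Proc. Roy. Soc. London* A **264** (1961) 309–338.

[13] I. M. Singer, J. A. Thorpe, The curvature of 4-dimensional Einstein spaces, in *Global Analysis (Papers in Honor of K. Kodaira)*, Univ. Tokyo Press, 1969, 355–365.
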